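\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\uno}{\mathbf 1}
\newcommand{\nic}{\mathfrak B}
\newcommand{\g}{\mathfrak g}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Do}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mo}{\mathcal M}
\newcommand{\Vc}{\mathcal V}
\newcommand{\PaB}{\mathrm{PaB}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\low}{low}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
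\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\begin{document}

\title[Deformations and liftings of exact module categories]
{Deformations and liftings of exact module categories over pointed Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a cocycle deformation of the bosonization of a finite-dimensional complex Nichols algebra over an arbitrary finite group. We prove that every exact module category over $\Rep(H)$ has unobstructed deformations. As an application we solve the lifting problem for exact comodule algebras: the graded ones form smooth projective varieties, and the liftings of each of them form an affine space, the negative part of its second cohomology group. The proof uses Frobenius weights on braid group representations.
\end{abstract}

\maketitle

\section{Introduction}

A module category over a finite tensor category is \emph{exact} if projective objects of the tensor category send all of its objects to projective ones. Etingof and Ostrik \cite{EO} introduced this notion and posed the problem of classifying such module categories. Over $\Rep(H)$, with $H$ a finite-dimensional Hopf algebra, the indecomposable ones come from right $H$-simple comodule algebras $A$ with trivial coinvariants \cite{AM}.

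\medbreak

For pointed $H$, Mombelli \cite{M1} divided the problem into two steps. The first is to find the possible graded algebras $K=\gr A$, which are essentially the homogeneous coideal subalgebras of $\gr H$. The second, the \emph{lifting problem}, is to find all $A$ with a given $K$. He interpreted liftings as deformations of $K$, whose first-order terms are $2$-cocycles in a bicomplex. This leaves open which cocycles come from liftings.

\medbreak

The answer has been computed in a number of families. These include Taft algebras and supergroup algebras \cite{EO}, Radford and book algebras \cite{M1}, $u_q(\mathfrak{sl}_2)$ \cite{M1,NSS}, quantum linear spaces \cite{M2}, and pointed Hopf algebras over $\mathbb S_3$ and $\mathbb S_4$ \cite{GM}. These works rely on explicit descriptions of the algebras involved. Such descriptions are not available for a general Nichols algebra, still less for its coideal subalgebras. A general obstruction theory for the associators of module categories is developed in \cite{FGSW}.

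\medbreak

In this paper we show that \emph{there are never any obstructions}. Let $G$ be any finite group, let $\nic(V)$ be any finite-dimensional complex Nichols algebra over $G$, and put $H=\nic(V)\#\ku G$. We prove the following.
\begin{itemize}
\item Every infinitesimal deformation of an indecomposable exact module category over $\Rep(H)$ extends to all orders (Theorem \ref{main}).
\item For every Loewy-graded right $H$-simple comodule algebra $K$ with trivial coinvariants, the liftings of $K$ are in bijection with the vector space $H^2_-(K)$ of its first-order deformations of negative degree (Theorem \ref{lifting}).
\item These algebras $K$ are the points of finitely many smooth projective varieties. The pairs $(K,x)$ with $x\in H^2_-(K)$ parametrize all indecomposable exact module categories, up to finite identifications (Theorem \ref{classification}).
\end{itemize}
The results carry over to all cocycle deformations of $H$. This class contains every finite-dimensional complex pointed Hopf algebra with abelian group of group-likes \cite{AG}, in particular the small quantum groups. To our knowledge, no finite-dimensional complex pointed Hopf algebra outside it has been found. We use no classification of Nichols algebras or of their coideal subalgebras.

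\medbreak

The obstruction spaces need not vanish. The proof separates them from the tangent spaces by weights. A module category has a commutative algebra $L$ in the Drinfeld center attached to it \cite{Da,SY}, and the two spaces are $\Ext^2(\uno,L)$ and $\Ext^3(\uno,L)$. We construct a weight grading on the center that is compatible with the tensor product, and for which the logarithm of the twist has the Lefschetz property on projective objects. This logarithm kills every deformation of $L$, and that bounds the weights from the side that is otherwise hard to control.

Several ideas come from elsewhere. Deducing the vanishing of operations from Frobenius weights goes back to Deligne \cite{De}; see \cite{Pe} for the braid operad. The link between Nichols algebras and local systems is due to \cite{BFS,KS}, and our grading is modelled on the Jantzen filtration \cite{BB}. Weights on conformal blocks are studied in \cite{Go,BF}. The description of the Gerstenhaber bracket by the braiding of $L$ follows \cite{SW}.

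\medbreak

Section \ref{s:prelim} recalls comodule algebras and their deformations. In section \ref{s:yd} we enlarge the center by semisimple twisted sectors, and in section \ref{s:weights} we use them to construct the weights. Section \ref{s:center} studies the algebra $L$. The obstructions are shown to vanish in section \ref{s:obstr}, and section \ref{s:class} contains the classification results.

\section{Preliminaries and notation}\label{s:prelim}

We work over $\ku=\mathbb C$. We fix a finite group $G$ and a Yetter-Drinfeld module $V$ over $G$ whose Nichols algebra $\nic=\nic(V)$ is finite-dimensional, with top degree $\tp$. We put $H=\nic\#\ku G$. The word \emph{degree} refers to the grading of $H$. The word \emph{weight} is reserved for the grading of section \ref{s:weights}. Comodule algebras are left comodule algebras of finite dimension.

\subsection{Comodule algebras}\label{ss:comod}
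A comodule algebra is (right) \emph{$H$-simple} if it has no nontrivial costable (right) ideal. The indecomposable exact module categories over $\Rep(H)$ are the categories ${}_A\Mo$ of modules over $H$-simple algebras $A$. Two of them are equivalent if and only if the algebras are equivariantly Morita equivalent. Moreover $A$ can be chosen right $H$-simple with trivial coinvariants \cite{AM,Sk}.

In that case the graded algebra $\gr A$ of the Loewy series is again right $H$-simple with trivial coinvariants. It is \emph{Loewy-graded}, that is, its Loewy series is its filtration by degree \cite[\S4]{M1}.

For $H$-simple $A$, the $A$-bimodules in the category of $H$-comodules form a finite tensor category $\Do$ with simple unit $A$. The tensor functor $\Fc(X)=A\ot X$ from Yetter-Drinfeld modules over $H$ to $\Do$ is identified with the forgetful functor from the center of $\Do$ \cite{Sc}. By \cite{EO}:
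\begin{enumerate}
\item[(D1)] $\Fc$ preserves projective objects, and every object of $\Do$ is a quotient of some $\Fc(P)$ with $P$ projective;
\item[(D2)] $\Ext^1_\Do(A,A)=0$.
\end{enumerate}

\subsection{Deformations}\label{ss:def}
Let $R$ be a commutative local Artin algebra with maximal ideal $\mathfrak m$. We write $\Def_A(R)$ for the set of isomorphism classes of $R$-free deformations of the comodule algebra $A$. If $A$ is graded and $R$ is nonnegatively graded, $\Def^{\gr}_A(R)$ is the set of classes of graded deformations. We call $A$ \emph{injective} if it is injective as a comodule.

\begin{lema}\label{morita}
Let $A$ and $A'$ be equivariantly Morita equivalent, with $A$ injective.
\begin{enumerate}
\item If $A'$ is injective, then $\Def_A\simeq\Def_{A'}$.
\item If the equivalence is graded and $A'$ is Loewy-graded, then $\Def^{\gr}_A\simeq\Def^{\gr}_{A'}$.
\end{enumerate}
\end{lema}

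\begin{proof}
Let $T$ be the equivalence bimodule. It is projective over $A$, so its self-extension groups as an equivariant $A$-module are the comodule extension groups $\Ext_H^i(\ku,A')$. Fix a deformation of $A$. Along a small extension with kernel $\mathfrak j$, the obstruction to lifting $T$ and the ambiguity of a lift lie in $\Ext^i_H(\ku,A')\ot\mathfrak j$, for $i=2$ and $i=1$ respectively.

In case (1) these groups vanish. In case (2) only their parts of degree $0$ matter. These vanish too, because the cobar complex $H^{\ot\bullet}\ot A'$ is nonnegatively graded and in degree $0$ it is a cobar complex of the cosemisimple coalgebra $\ku G$.

So $T$ deforms uniquely, and its endomorphism algebra deforms $A'$. Thus deformations of $(A',T,A)$ correspond bijectively to those of $A$. Since $A$ is injective, the same argument on the other side shows that they correspond bijectively to those of $A'$.
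\end{proof}

Every comodule algebra $K$ is equivalent to the injective algebra
$$A(K)=\End_K(H\ot K)\simeq H\ot K\ot H^*.$$
By Lemma \ref{morita}, the functor $\Def_A$ for injective $A$ depends only on ${}_A\Mo$. We call it the \emph{deformation functor of the module category}.

Let $A$ be injective and $H$-simple. Its underlying comodule is rigid, so $\Def_A$ is the functor of Maurer-Cartan elements modulo gauge for the Hochschild dg Lie algebra
$$\g^n=\Hom^H(A^{\ot(n+1)},A).$$
The bar resolution gives $H^n(\g)=\Ext^{n+1}_\Do(A,A)$, so $H^0(\g)=0$ by (D2). Choose a minimal $L_\infty$-model of $\g$, compatible with the degree if $A$ is graded. Its brackets restrict to symmetric multilinear maps $l_j:H^1(\g)^j\to H^2(\g)$ for $j\geq2$, and
\begin{equation}\label{kuranishi}
\Def_A(R)\simeq\Big\{x\in H^1(\g)\ot\mathfrak m:\ \sum_{j\geq2}\tfrac1{j!}\,l_j(x,\dots,x)=0\Big\}.
\end{equation}
Graded deformations correspond to the elements $x$ of degree $0$. The cohomology Lie algebra of $\g\ot R$ twisted by a Maurer-Cartan element can be computed in the minimal model twisted by the corresponding $x$. See \cite{Ma} for these standard facts.

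\section{Yetter-Drinfeld modules with a charge}\label{s:yd}

Let $\widetilde H=\nic\#\ku[G\times\langle z\rangle]$, where $z$ is central of infinite order and $\Delta(v)=v\ot1+gz\ot v$ for $v\in V_g$. Its comodules are the $\mathbb Z$-graded $H$-comodules. Let $\Zc$ be the category of finite-dimensional Yetter-Drinfeld modules over $\widetilde H$, with braiding $c(x\ot y)=x_{(-1)}y\ot x_{(0)}$. We write $c^2$ for the double braiding and $P_n$ for the pure braid group.

The action of $z$ is a tensor automorphism $\tau$ of the identity functor. An object has \emph{charge} $t$ if $\tau=t\,\id$, and these objects form a subcategory $\Zc_t$. Charges multiply under $\ot$, and $\Zc_1$ is the category of graded Yetter-Drinfeld modules over $H$. Let $\chi\in\Zc_1$ be the unit object shifted to degree $1$. Its double braiding with any object is $\tau$.

\subsection{Lowest components}
Let $\low(X)$ be the lowest degree occurring in $X$. A vector is \emph{singular} if its coaction lies in $\ku[G\times\langle z\rangle]\ot X$. Vectors of lowest degree are singular.

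Let $\lambda$ be a Yetter-Drinfeld module over $G\times\langle z\rangle$ concentrated in one degree. We have the usual induced and coinduced objects $M(\lambda)$ and $M'(\lambda)$, both with underlying space $\nic\ot\lambda$. The functor $M$ is left adjoint to taking singular vectors, and $M'$ is right adjoint to $X\mapsto X/VX$. Let $S(\lambda)$ be the image of the canonical map $M(\lambda)\to M'(\lambda)$. The adjunctions give:
\begin{enumerate}
\item[(S)] An object that is generated by its lowest component $\lambda$ and has no other singular vectors is isomorphic to $S(\lambda)$. If $\tau$ is a scalar, it is semisimple.
\end{enumerate}

The canonical map sends $h\ot x$ to $h_{(1)}x_{(-1)}\mathcal S(h_{(3)})\ot\bar h_{(2)}x_{(0)}$, where the bar is the projection to the group algebra. It is a polynomial in the charge $t$ of $\lambda$, with constant term the identity. Hence, for all but finitely many $t$, it is invertible for all $\lambda$ of charge $t$. For such $t$ the category $\Zc_t$ is semisimple: the $M(\lambda)$ are semisimple, and if $\lambda$ is the lowest component of $X$, the maps $M(\lambda)\to X\to M'(\lambda)$ split off $M(\lambda)$.

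Fix a prime $p>\max(6,|G|,3\,\tp)$ such that this holds for every $p$-th root of unity $t\neq1$, and fix one such root $s$. From now on all charges are $p$-th roots of unity. A \emph{letter} is an object with a charge different from $1$.

Let $e$ be the exponent of $G$, so that $\mathcal S^{2e}=\id$. The $(-e)$-th power of the Drinfeld operator $x\mapsto\mathcal S(x_{(-1)})x_{(0)}$ is then a natural automorphism $\vartheta$, and
\begin{equation}\label{twist}
\begin{aligned}
\vartheta_{X\ot Y}&=(\vartheta_X\ot\vartheta_Y)(c^2)^e,\\
\vartheta_X&=t^{\,e\low(X)}\quad\text{for simple }X\in\Zc_t.
\end{aligned}
\end{equation}
Let $N$ and $\nu$ be the logarithms of the unipotent parts of $\vartheta$ and of $c^2$. Then $N_{X\ot Y}=N\ot1+1\ot N+e\nu$, and $N$ vanishes on letters.

\subsection{Recovering $\Zc_1$ from the letters}

\begin{lema}\label{full}
Let $X,Y\in\Zc_1$. Let $f_a:X\ot a\to Y\ot a$ be natural in the letter $a$, with $f_{a\ot a'}=f_a\ot\id$ whenever $a$, $a'$ and $a\ot a'$ are letters. Then $f_a=f\ot\id_a$ for a unique $f:X\to Y$.
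\end{lema}

\begin{proof}
Take a letter $a\neq0$ and an evaluation $\varepsilon:a\ot a^\vee\to\uno$. If the letter $b$ has a charge different from that of $a$, then $f_{a\ot a^\vee\ot b}=f_a\ot\id$. Naturality gives
$$\big((\id_Y\ot\varepsilon)(f_a\ot\id)\big)\ot\id_b=f_b\,(\id_X\ot\varepsilon\ot\id_b).$$
Since $-\ot b$ is exact and faithful, $(\id\ot\varepsilon)(f_a\ot\id)=f(\id\ot\varepsilon)$ for a unique $f$, and $f_b=f\ot\id_b$. Any two choices of $a$ admit a common $b\neq 0$, so $f$ is independent of $a$.
\end{proof}

\begin{lema}\label{detect}
Let $a=M(\ku_s)$, where $\ku_s$ is one-dimensional with trivial coaction, trivial $G$-action and charge $s$. Let the degrees of $X\in\Zc_1$ lie in an interval of length $2\,\tp$. If $a\ot X\ot a$ is semisimple as a representation of $P_3$ in $\Zc_{s^2}$, then $X$ is semisimple.
\end{lema}

\begin{proof}
The hypotheses pass to subquotients. So suppose that $0\to S\to X\to S'\to0$ is a nonsplit extension of simple objects. By (S), $\low(S)\neq\low(S')$. Let $j$ be the larger of these numbers. Write
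$$X\ot a=Y_<\oplus Y_\geq,\qquad a\ot X=Y'_<\oplus Y'_\geq,$$
collecting the simple summands with lowest degree $<j$ and $\geq j$. The operator $\vartheta_X$ has a single eigenvalue, and $p>3\,\tp$. By \eqref{twist}, the two parts of each decomposition therefore have no eigenvalue of $(c^2)^e$ in common.

Suppose that $j=\low(S)$. An equivariant retraction $\rho$ onto $a\ot S\ot a$ kills $a\ot Y_<$ and $Y'_<\ot a$. So it kills every tensor of degree $j$ with an outer factor of positive degree. It also kills $v\cdot(1\ot x\ot1)$ for $v\in V$ and $x\in X_{j-1}$, since its target is zero in degree $j-1$. Hence $\rho(1\ot VX_{j-1}\ot1)=0$. As the extension is nonsplit, $X$ is generated by its lowest component, and so $VX_{j-1}=X_j\supseteq S_j$. This is a contradiction.

Suppose that $j=\low(S')$, and take $0\neq x'\in S'_j$. An equivariant section sends $1\ot x'\ot1$ to a singular vector of degree $j$ in $(a\ot Y_\geq)\cap(Y'_\geq\ot a)$. Such a vector has the form $1\ot x\ot1$ with $x\in X_j$ singular. Then $x$ generates a complement to $S$, again a contradiction.
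\end{proof}

\subsection{Adding a strand}
Let $\pi$ be the kernel of the map $P_{n+1}\to P_n$ that forgets the first strand. It is free on the loops $\gamma_1,\dots,\gamma_n$ around the other strands, whose product $\gamma_\infty$ is the loop around all of them. The parabolic cohomology $H^1_{\rm par}(\pi,-)$ consists of the classes that vanish on each of these $n+1$ cyclic subgroups. The object $\Xi$ in the next proof is an algebraic form of Beilinson's maximal extension, see \cite{BB}.

\begin{prop}\label{screening}
There is a semisimple object $\Phi\in\Zc_1$, all of whose simple summands have lowest degree $1$, with the following property. Let $b,X_1,\dots,X_n$ be simple, and let $X=X_1\ot\dots\ot X_n$ have charge different from $1$. If $\low(b)\neq\sum_i\low(X_i)$, there is an embedding of $P_n$-modules
$$\Hom(b,X)\hookrightarrow H^1_{\rm par}\big(\pi,\Hom(b,\Phi\ot X)\big).$$
\end{prop}

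\begin{proof}
Let $\widetilde\ku=\ku[h]/(h^2)$, with trivial coaction, trivial $G$-action and $\tau=1+h$. Put $\Xi=S(\widetilde\ku)$. Since $S(\ku)=\uno$, we have $h\Xi\simeq\uno\simeq\Xi/\ker h$. Put $E=\Xi/h\Xi$ and $\Phi=\ker h/h\Xi$, so that
\begin{equation}\label{E}
0\to\Phi\to E\to\uno\to0
\end{equation}
is exact in $\Zc_1$. The object $\Phi$ is generated in degree $1$, because $\nic$ is. A vector of $\Xi\subseteq\nic\ot\widetilde\ku$ of degree at least $2$ that becomes singular in $\Phi$ has primitive components in $\nic$, so it is zero. By (S), $\Phi$ is semisimple with summands of lowest degree $1$.

Let $Y$ be simple, with $l=\low(Y)$. Let $U_Y\subseteq\Xi\ot Y$ be the preimage of the $c^2$-invariants of $E\ot Y$. We claim that
\begin{equation}\label{local}
U_Y\to\uno\ot Y\text{ is onto},\qquad c^2-1=l\,(h\ot1)\text{ on }U_Y.
\end{equation}
Indeed, $c^2=1+l(h\ot1)$ on the lowest component of $\Xi\ot Y$. So $U_Y$ contains this component, which gives the first claim. The image of $c^2-1-l(h\ot1)$ is zero in degree $l$, so it meets the simple object $h\Xi\ot Y$ trivially. But this morphism sends $U_Y$ into $h\Xi\ot Y$, which gives the second claim.

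Apply the exact functor $\Hom(b,-\ot X)$ to \eqref{E}. The connecting map in $\pi$-cohomology is a $P_n$-map $\Hom(b,X)\to H^1(\pi,\Hom(b,\Phi\ot X))$. Each $\gamma_i$ is conjugate by a braiding to the double braiding with $X_i$. The loop $\gamma_\infty$ is the double braiding with the semisimple object $X$. So the first claim in \eqref{local} shows that the image is parabolic.

Let $f$ be in the kernel. Then $f(b)$ lies in the image in $X$ of the preimage $U\subseteq\Xi\ot X$ of $(E\ot X)^\pi$. The map $\gamma\mapsto(\gamma-1)|_U$ is additive, because $\pi$ acts trivially on $h\Xi\ot X$. By \eqref{local} for the $X_i$, we get $\gamma_\infty-1=\sum_i\low(X_i)(h\ot1)$ on $U$. Comparing with \eqref{local} for the summands of $X$, we see that every simple summand of the image of $U$ has lowest degree $\sum_i\low(X_i)$. Hence $f=0$.
\end{proof}

\section{Weights on the Drinfeld center}\label{s:weights}

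\subsection{Braid group representations}
Fix an isomorphism $\ku\simeq\overline{\mathbb Q}_\ell$. Let $\Conf_n$ be the scheme of $n$ distinct ordered points on the affine line. Consider the lisse pointwise pure sheaves on $\Conf_n$ over rings of integers of number fields, with finitely many primes inverted. A representation of $P_n$ is \emph{geometric} if it embeds in a finite direct sum of geometric monodromy representations of such sheaves.

Representations with finite image are geometric. By \cite[3.4.1]{De}, geometric representations are semisimple. By \cite[3.2.3]{De}, applied to the fibers of $\Conf_{n+1}\to\Conf_n$, the functor $H^1_{\rm par}(\pi,-)$ preserves geometric representations. Here all ramification is tame, since the base has generic characteristic zero.

\begin{prop}\label{geometric}
If $b,X_1,\dots,X_n$ are simple and $b$ is a letter, then the $P_n$-module $\Hom(b,X_1\ot\dots\ot X_n)$ is geometric.
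\end{prop}

\begin{proof}
We use induction on $m=\low(b)-\sum_i\low(X_i)$, for all $n$ at once. If $m<0$ the space is zero. If $m=0$ it is a space of maps between the lowest components. There $P_n$ has finite image: it permutes the finite spanning set of tensors $t\,g_1x_1\ot\dots\ot g_nx_n$, where $t^p=1$, $g_i\in G$ and the $x_i$ run over $G$-homogeneous bases. If $m>0$, Proposition \ref{screening} reduces $m$ by one.
\end{proof}

Let $\PaB(n)$ be the groupoid whose objects are the parenthesized orderings of $n$ symbols and whose morphisms are braids. These groupoids form an operad. Their objects are rational tangential base points of $\Conf_n$. The resulting action of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ on their profinite completions fixes the objects, respects the operad structure, and is cyclotomic on $\widehat P_2$ \cite{Dr,IM}.

A \emph{word} is a parenthesized tensor product of at most six letters. It is \emph{generic} if its charge is not $1$, and \emph{totally generic} if all its subwords are generic. Every generic word can be rearranged into a totally generic one. Indeed, as $p>6$, a generic word with at least two letters has a letter whose charge differs from the total charge, and we can split it off and continue.

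Fix a simple letter $b$ and $n\leq6$ further simple letters. Letting $w$ run over the arrangements of the latter, we get a representation $\Vc(w)=\Hom(b,w)$ of $\PaB(n)$. There are finitely many such representations up to isomorphism, since shifting by $\chi^p$ does not change them. Choose a number field over which all the sheaves involved are defined, and a place of good reduction. Let $\Fr$ be a geometric Frobenius element at this place, and let $q$ be the order of the residue field.

A \emph{Frobenius structure} on a continuous representation $\Vc$ of the completion of $\PaB(n)$, or of a product of such groupoids, is a family of automorphisms $\varphi_w$ of $\Vc(w)$ such that, for some $k\geq1$,
$$\varphi_{w'}\Vc(\beta)=\Vc(\Fr^k\beta)\varphi_w\qquad\text{for all }\beta:w\to w'.$$
The part of \emph{weight} $i$ of $\Vc(w)$ is the sum of the generalized eigenspaces of $\varphi_w$ for the eigenvalues of modulus $q^{ki/2}$. Passing to a power of $\varphi$ does not change it.

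Each of our representations $\Hom(b,-)$ has a Frobenius structure with the following properties.
\begin{enumerate}
\item[(W1)] Consider the product of the full twists of all subwords of $w$. The weights on $\Vc(w)$ split the monodromy filtration, centered at $0$, of the logarithm of its unipotent part.
\item[(W2)] For a subword with two letters, the graded pieces of the monodromy filtration of $\nu$ are semisimple under the group $P_{n-1}$ that treats this subword as one strand.
\end{enumerate}
Indeed, by Proposition \ref{geometric}, $\Vc$ is a direct sum of irreducible constituents of pure sheaves. A power of Frobenius preserves each isotypic component of such a sheaf. An eigenvector in the multiplicity space gives a stable irreducible subrepresentation, which we rescale to weight $0$. Then (W1) is \cite[1.8.4]{De}, applied to a curve that defines the base point $w$. By the same theorem along the collision divisor, the graded pieces in (W2) are pure, so they are semisimple by \cite[3.4.1]{De}.

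By \eqref{twist}, the full twist of a generic subword is semisimple. So (W1) shows that $\Vc(w)$ has weight $0$ when $w$ is totally generic.

\begin{lema}\label{words}
The weights on the spaces $\Hom(b,w)$ define a grading on each generic word $w$, natural in its letters. It has the following properties.
\begin{enumerate}
\item If $v$ is a generic subword of a generic word $u(v)$, then the isomorphism $u(v)\simeq\bigoplus_a\Hom(a,v)\ot u(a)$, with $a$ running over simple letters, preserves weights.
\item A morphism from $w$ to a letter on which $P_n$ acts by a character of finite order has weight $0$.
\item Let $v,v'$ be words of charge $1$. Let $u_1(-),u_2(-)$ be two arrangements of one slot and the same letters, such that $u_i(v)$ and $u_i(v')$ are generic words. If $f_i:u_i(v)\to u_i(v')$ intertwine all braids $u_1\to u_2$, then so do their components of each weight.
\end{enumerate}
\end{lema}

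\begin{proof}
Suppose that two representations with Frobenius structures both have weight $0$ at some object $w_0$. Then every morphism between them has weight $0$ at every object. Indeed, a common power of Frobenius acts on the space of morphisms, and evaluation at any object is injective and equivariant.

With $w_0$ totally generic, this shows that the grading is independent of the choices. We extend it additively to arbitrary letters. For (1), apply the same remark to the product of the groupoids that rearrange $u$ and $v$, with both $u(a)$ and $v$ totally generic. For (2), note that a representation with finite monodromy has the Frobenius structure $\varphi=\id$.

For (3), consider the span of the braids $u_1\to u_2$ inside
$$\Hom(u_1(v),u_2(v))\oplus\Hom(u_1(v'),u_2(v')).$$
It is closed, so it contains the images of the profinite braids. Since $\Fr$ respects the operad structure, it is stable under conjugation by $\varphi$. So it is a graded subspace, and its space of intertwiners is graded too.
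\end{proof}

\subsection{Weighted objects}
Let $v,v'$ be words of charge $1$ with at most four letters, and let $f:v\to v'$. The components $(f\ot\id_a)^{(i)}$ of weight $i$ are natural in the letter $a$. They satisfy the hypothesis of Lemma \ref{full}, by Lemma \ref{words}(1) and (3) for the arrangements $(-\ot a)\ot a'$ and $-\ot(a\ot a')$. Hence
$$(f\ot\id_a)^{(i)}=f^{(i)}\ot\id_a$$
for unique morphisms $f^{(i)}$. This grades $\Hom(v,v')$, compatibly with composition.

More generally, $u(f)^{(i)}=u(f^{(i)})$ whenever $u(v)$ and $u(v')$ are generic words. For $u=-\ot u'$ this follows from Lemma \ref{words}(1), and the general case then follows from Lemma \ref{words}(3). In particular, weights add under tensor products of morphisms between words of charge $1$ with two letters.

A word $I=a\ot a'$ of charge $1$ is projective in $\Zc_1$, since the category containing $a$ is semisimple. Every $X\in\Zc_1$ is a quotient of such a word, namely $(X\ot a)\ot a^\vee$. Thus $\Zc_1$ is the category of modules over a graded linear category.

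A \emph{weighted object} is a graded module, that is, an object $X$ with gradings on the spaces $\Hom(I,X)$ compatible with composition. We use the standard facts on graded modules over finite-dimensional graded algebras. In particular, weighted objects have weighted resolutions, and their $\Hom$ and $\Ext$ spaces are graded. Using presentations by sums of words $I$ with shifted weights, we obtain:
\begin{itemize}
\item a weighted structure on $X\ot Y$, for weighted $X$ and $Y$;
\item a grading on $X\ot a$ for each letter $a$, such that $f\mapsto f\ot\id_a$ preserves weights.
\end{itemize}
The \emph{weights of $X$} are those occurring in the objects $X\ot a$. We call $X$ \emph{pure} if it has only one weight.

\begin{teo}\label{weights}
\begin{enumerate}
\item The endomorphism $\nu$ of a tensor product of weighted objects has weight $-2$.
\item Each weighted object $X$ has a filtration by weighted subobjects $W_iX$ such that $W_iX\ot a$ is the part of $X\ot a$ of weight $\leq i$.
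\item If $I$ is a word of charge $1$ with two letters, then $I/NI$ is weighted and has weights $\geq0$.
\item Pure objects are semisimple, and every simple object can be made pure of weight $0$.
\item Give $\uno$ weight $0$. If $X$ has weights $\geq k$, then $\Ext^i(\uno,X)$ has weights $\geq i+k$.
\end{enumerate}
\end{teo}

\begin{proof}
The element $\Fr$ raises the generator of $\widehat P_2$ to the power $q^{-1}$. So in any generic word, the operator $\nu$ on a subword $v_1\ot v_2$ satisfies $\varphi\nu\varphi^{-1}=q^{-k}\nu$. This gives (1). It also shows that $N_I=e\nu$ has weight $-2$.

Let $W_\bullet I$ be the monodromy filtration of $N_I$. It consists of weighted subobjects, and by (W1) it has the property in (2). Taking images under a presentation gives (2) for all $X$. Since $W_{-1}I\subseteq NI$, we get (3).

If the letters of $I$ are simple, (W2) and Lemma \ref{detect} show that $\gr^W_iI$ is semisimple. A pure object is a quotient of a sum of shifts of these objects, and every simple object occurs in one of them. This proves (4).

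Let $P$ be the projective cover of a simple object of weight $0$. Then $W_0P=P$, and $\gr^W_0P$ is semisimple. So the radical of $P$ has weights $\leq-1$. Hence the $i$-th term of the minimal projective resolution of $\uno$ has weights $\leq-i$, which gives (5).
\end{proof}

\section{The center of a graded comodule algebra}\label{s:center}

In this section $A$ is a $\mathbb Z$-graded, injective, $H$-simple comodule algebra.

\subsection{Hochschild cochains with coefficients}
For $X\in\Zc$ put
$$C^n(X)=\Hom^{\widetilde H}(A^{\ot n}\ot X,A).$$
This is an exact contravariant functor of $X$. We define the Hochschild differential $\partial$ by the usual formula, moving $X$ past factors of $A$ by $a\ot x\mapsto a_{(-1)}x\ot a_{(0)}$. In the same way, $f\in C^i(X)$ and $g\in C^j(Y)$ have a cup product $f\cup g\in C^{i+j}(X\ot Y)$. They also have an insertion product $g\{f\}\in C^{i+j-1}(X\ot Y)$, the signed sum of the insertions of $f$ into $g$.

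Gerstenhaber's computation \cite{Ge} shows that the insertion product fails to be a chain map by
\begin{equation}\label{homotopy}
\pm\big(f\cup g-(-1)^{ij}(g\cup f)\,c_{X,Y}\big).
\end{equation}
The only change from the classical case is in the term where $f$ is inserted in the last argument of the last face of $\partial g$. There $Y$ crosses the output of $f$, hence all its inputs, including $X$. Antisymmetrizing with the classical signs, we get a bracket $[f,g]=\pm f\{g\}\,c_{X,Y}\pm g\{f\}$ such that
\begin{equation}\label{bracket}
\partial[f,g]\pm[\partial f,g]\pm[f,\partial g]=\pm(f\cup g)(1-c^2).
\end{equation}
The part of $\g^n$ of degree $d$ is $C^{n+1}(\chi^d)$, and there this is the bracket of $\g$.

By the bar resolution and the injectivity of $A$, the cohomology $H^n(X)$ of $C^\bullet(X)$ is the part of degree $0$ of $\Ext^n_\Do(\Fc(X),A)$. By (D1) it vanishes for $n>0$ if $X$ is projective in $\Zc_1$. It also vanishes for $n>0$ if $X$ is a letter, since $\Fc(X)$ is then a summand of the projective object $\Fc(X\ot X^\vee)\ot_A\Fc(X)$.

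Let $L_t\in\Zc_t$ represent the left exact functor $H^0$, and put $L=L_1$. Let $J^n\in\Zc_1$ represent $C^n$. Then $\iota:L\to J^\bullet$ is an injective resolution. Writing $X\sh d=\chi^{-d}\ot X$, we have
$$H^n(\g)=\bigoplus_d\Ext^{n+1}(\uno,L\sh d),$$
with extensions taken in $\Zc_1$. The cup product makes $\bigoplus_tL_t$ an algebra, which is commutative by \eqref{homotopy}. The algebra $L$ is the full center of $A$ \cite{Da}.

A Maurer-Cartan element $x\in\g^1\ot\mathfrak m$ deforms the product of $A$, and with it all these constructions. By the vanishing above, we get an $R$-flat deformation $L_R$ of the commutative algebra $L$, with a resolution $J_R^\bullet$. The groups $\Ext^{n+1}(\uno,L_R)$ form the twisted cohomology of $\g\ot R$. For general $x$ this takes place among ungraded Yetter-Drinfeld modules over $H$. If $x$ has degree $0$, with $R$ in degree $0$, it takes place in $\Zc$. In that case we also get flat deformations $L_{t,R}$, and $L_{t,R}\simeq L_t\ot R$ for $t\neq1$.

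\begin{lema}\label{L}
\begin{enumerate}
\item The product of two nonzero morphisms $X\to L_t$ and $Y\to L_{t'}$ is nonzero.
\item $L_s\neq0$, and the product $L_s\ot L_{s^{-1}}\to L$ is onto.
\item $N=0$ on $L_R$, for every $R$ and $x$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) The two morphisms correspond to epimorphisms onto the simple unit of $\Do$. Their product corresponds to the tensor product of these epimorphisms.

(2) Let $0\neq a\in\Zc_s$. By (D1) there is a nonzero map from some $\Fc(P)$, $P\in\Zc_1$, to the dual of $\Fc(a)$. This gives a nonzero map $\Fc(P\ot a)\to A$, which we may take of degree $0$. So $L_s\neq0$, and the canonical map $f:\Fc(L_s)\to A$ is onto.

Now let $P\in\Zc_1$ be projective. Any map $\Fc(P)\to A$ lifts through $f$ to a map $\Fc(P)\to\Fc(L_s)$. By duality the lift is an element $g\in H^0(L_s^*\ot P)$. The original map is $f\cup g$ composed with the coevaluation. Hence every map $P\to L$ factors through $L_s\ot L_{s^{-1}}$.

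(3) By commutativity the product $\mu$ kills $\nu$, so $N$ is an $R$-linear derivation of $L_R$. By induction on the length of $R$, it suffices to show that $L$ has no derivation $D\neq0$. Statement (1) holds for ungraded morphisms too. So if $\alpha$ is an eigenvalue of $D$, then so is $n\alpha$ for every $n\geq1$. Hence $D$ is nilpotent. If $D^j\neq0=D^{j+1}$ with $j\geq1$, then
$$0=D^{2j}\mu=\tbinom{2j}j\,\mu(D^j\ot D^j),$$
contrary to (1).
\end{proof}

\subsection{Weights on $L$}
For the rest of this section $R=\ku[\hbar]/(\hbar^r)$ has degree and weight $0$, and $x$ has degree $0$. Put $I_d=L_s\sh d\ot L_{s^{-1}}$. By Lemma \ref{L}, the product gives an epimorphism $\mu_d:I_d\ot R\to L_R\sh d$, which factors through $(I_d/NI_d)\ot R$.

\begin{prop}\label{Lweights}
\begin{enumerate}
\item The kernel of $\mu_d$ is a weighted subobject. Thus $L_R\sh d$ is weighted, with weights $\geq0$.
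\item The product $L_R\sh d\ot L_R\to L_R\sh d$ has weight $0$.
\item Every morphism from a pure object of weight $0$ to $L_R\sh d$ has weight $0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $g:X\to L_R\sh d$, let $g^\sharp:X\ot L_s\to L_s\sh d\ot R$ be the product of $g$ with the inclusion $L_s\to L_{s,R}$. The map $g\mapsto g^\sharp$ is injective. To see this we may assume that $X$ is projective. Then a nonzero $g$ equals $\hbar^ig'$ with $i<r$ and $g'$ nonzero modulo $\hbar$, and Lemma \ref{L}(1) applies to $g'$.

The morphism $\mu_d^\sharp$ is a threefold product in a commutative algebra, with one factor shifted by $\chi^{-d}$. Pure braids therefore multiply it by $p$-th roots of unity. By Lemma \ref{words}(2) it has weight $0$. For $f:I\to I_d\ot R$, we have $\mu_df=0$ if and only if $\mu_d^\sharp(f\ot\id)=0$. This condition defines a graded subspace. Together with Theorem \ref{weights}(3), this proves (1).

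It follows that $g\mapsto g^\sharp$ preserves weights. If $g$ is the product of $\mu_d$ and $\mu_0$, then $g^\sharp$ is a fivefold product, so it has weight $0$ as before. This gives (2). If $X$ is pure of weight $0$, then the source and target of $g^\sharp$ both have weight $0$. This gives (3).
\end{proof}

In particular the unit $\uno\to L_R$ has weight $0$. By (2), so does the isomorphism $\uno\ot L_R\simeq L_R$.

\subsection{The Kodaira-Spencer map}
Let $\xi\in\Ext^2(\uno,L_R\sh d)$. By \eqref{bracket}, the bracket with a cocycle representing $\xi$ is a chain map $J_R\to J_R\sh d[1]$. Its class
$$\kappa(\xi)=[\xi,\iota]\in\Ext^1_R(L_R,L_R\sh d)$$
satisfies $[\xi,\eta]=\kappa(\xi)\circ\eta$. Here $\Ext_R$ is taken among $R$-modules in $\Zc_1$.

\begin{lema}\label{minus2}
The map $\kappa$ has weight $-2$.
\end{lema}

\begin{proof}
Let $J'$ and $J''$ be any injective resolutions of the $R$-modules $L_R\sh d$ and $L_R$. Their terms are $R$-flat, because $R$ is self-injective. So $J'\ot_RJ''$ resolves $L_R\sh d\ot_RL_R$, and the product extends to a chain map $\mu:J'\ot_RJ''\to J'$. By commutativity, $\mu(1-c^2)$ has a null-homotopy $\Gamma$. Since $c^2$ fixes $\xi\ot\iota$, the morphism $\Gamma(\xi\ot\iota)$ is a cocycle.

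Its class is independent of the choices. Indeed, $\Gamma$ is unique up to a second homotopy, because negative extension groups vanish. Changing $\mu$ by the boundary of a homotopy $\Gamma'$ changes $\Gamma$ by $\Gamma'(1-c^2)$, which kills $\xi\ot\iota$. Finally, comparison maps between resolutions commute with $c^2$. By \eqref{bracket} for the Hochschild resolutions, the class is $\pm\kappa(\xi)$.

Now choose weighted resolutions. By Proposition \ref{Lweights}(2), we can choose $\mu$ of weight $0$. By Theorem \ref{weights}(1), the null-homotopic map $\mu\nu$ has a null-homotopy $\Gamma_1$ of weight $-2$. The morphism $\xi\ot\iota$ lands in the direct summand of $J'\ot_RJ''$ on which $c^2$ is unipotent. On that summand $1-c^2=-\nu\,f(\nu)$, where $f(y)=(\exp y-1)/y$, so we may take $\Gamma=-\Gamma_1f(\nu)$. Then $\Gamma(\xi\ot\iota)=-\Gamma_1(\xi\ot\iota)$.
\end{proof}

\begin{lema}\label{high}
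If $\xi$ is homogeneous of weight greater than $2$, then $\kappa(\xi)=0$.
\end{lema}

\begin{proof}
The element $x+\epsilon\xi$ satisfies the Maurer-Cartan equation over $R[\epsilon]/(\epsilon^2)$, and it changes the differential by $\pm\epsilon[\xi,-]$. So $\pm\kappa(\xi)$ is the class of the extension $L_{R[\epsilon]}$ of $L_R$ by $L_R\sh d$.

By Lemma \ref{L}(3), $N$ vanishes on this extension. Hence the epimorphism $(I_0/NI_0)\ot R\to L_R$ lifts to it. Let $Q$ be the kernel of this epimorphism. Then $\kappa(\xi)$ lies in the image of the connecting map
$$\Hom_R(Q,L_R\sh d)\to\Ext^1_R(L_R,L_R\sh d),$$
which preserves weights.

Let $f:Q\to L_R\sh d$ be nonzero of weight $j$. Its image contains a simple weighted subobject, which has weight $0$ by Proposition \ref{Lweights}(3). So $-j$ is a weight of $Q$, and $j\leq0$ by Theorem \ref{weights}(3). Thus $\kappa(\xi)$ has no component of positive weight. By Lemma \ref{minus2} it is zero.
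\end{proof}

\begin{lema}\label{euler}
If $R=\ku$ and $d\neq0$, then $\kappa$ is injective on $\Ext^2(\uno,L\sh d)$.
\end{lema}

\begin{proof}
In $I_0=L_s\ot L_{s^{-1}}$, replace each simple summand $M(\lambda)$ of $L_s$ by $M(\lambda\ot\widetilde\ku)$. We get an exact sequence in $\Zc$
$$0\to I_0\xrightarrow{\ \alpha\ }\widetilde I\xrightarrow{\ \beta\ }I_0\to0,\qquad\tau_{\widetilde I}=1+h,\quad h=\alpha\beta.$$
Since $H^1(I_0)=0$, there is $y\in H^0(\widetilde I)$ with $y\alpha=\iota\mu_0$. Represent $\xi$ by a cocycle in $C^2(\chi^d)$. The double braiding of $\chi^d$ with $\widetilde I$ is $1+dh$, so \eqref{bracket} gives
\begin{equation}\label{eq:euler}
\partial[\xi,y]=\pm d\;\xi\cup(\iota\mu_0\beta).
\end{equation}

Let $Q=\ker(\mu_0\beta)$. On $Q$ we have $yh=0$, so $y|_Q$ factors through $Q/hQ\in\Zc_1$. Hence $y|_Q=\iota g$ for a morphism $g:Q\to L$.

Suppose that $\kappa(\xi)=0$. Then $[\xi,y]|_Q=[\xi,\iota]g$ is a coboundary. Since $C^0$ is exact, we can subtract a coboundary from $[\xi,y]$ so that it vanishes on $Q$. It then descends to $\widetilde I/Q=L$, and \eqref{eq:euler} shows that $d\,\xi\cup\iota$ is a coboundary. Composing with the unit of $L$, we get $d\,\xi=0$ in cohomology.
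\end{proof}

\section{Vanishing of the obstructions}\label{s:obstr}

\begin{prop}\label{graded}
If $A$ is graded, injective and $H$-simple, then all the maps $l_j:H^1(\g)^j\to H^2(\g)$ vanish.
\end{prop}

\begin{proof}
Suppose not, and let $j\geq2$ be minimal with $l_j\neq0$.

\smallbreak
\emph{Classes of nonzero degree.} Let $\eta\in\Ext^2(\uno,L\sh d)$ with $d\neq0$. This space has weights $\geq2$ by Theorem \ref{weights}(5). By Lemmas \ref{high} and \ref{euler}, it has weight exactly $2$. The quotient $L\sh d/W_0L\sh d$ has weights $\geq1$, so the second cohomology with coefficients in it has weights $\geq3$. Therefore $\eta$ comes from $\Ext^2(\uno,W_0L\sh d)$.

Forget the degrees, and let $x$ be any Maurer-Cartan element over any $R$. Put $\bar I=I_d/NI_d$. By projectivity of $I_d$ and Lemma \ref{L}(3), the epimorphism $\bar I\to L$ lifts to $L_R$. The semisimple object $W_0\bar I$ maps onto $W_0L\sh d$, so this map has a section. Hence the inclusion of $W_0L\sh d$ in $L$ lifts to $L_R$, and $\eta$ lifts to $\Ext^2(\uno,L_R)$.

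Apply this to $x=\hbar\xi$ over $\ku[\hbar]/(\hbar^j)$, for any $\xi\in H^1(\g)$. In the minimal model, the twisted differential sends every lift of $\eta$ to $\hbar^{j-1}l_j(\xi,\dots,\xi,\eta)/(j-1)!$. So $l_j(\xi,\dots,\xi,\eta)=0$. By polarization, $l_j$ vanishes as soon as one of its arguments has nonzero degree.

\smallbreak
\emph{Classes of degree zero.} There is therefore a class $\xi$ of degree $0$ with $l_j(\xi,\dots,\xi)\neq0$. Take $x=\hbar\xi$ over $R=\ku[\hbar]/(\hbar^{j-1})$. The twisted differential vanishes on $H^1(\g)\ot R$. So the twisted bracket of $\xi$ with itself, which is
$$\hbar^{j-2}\,l_j(\xi,\dots,\xi)/(j-2)!,$$
is nonzero in cohomology. Thus the symmetric bracket
$$\Ext^2(\uno,L_R)\times\Ext^2(\uno,L_R)\to\Ext^3(\uno,L_R)$$
is not zero.

By Theorem \ref{weights}(5), its arguments have weights $\geq2$ and its target has weights $\geq3$. It vanishes if one argument has weight greater than $2$, by Lemma \ref{high}. If both arguments have weight $2$, then their bracket has weight $2$ by Lemma \ref{minus2}, and so it vanishes too. This is a contradiction.
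\end{proof}

\begin{teo}\label{main}
Let $H^\sigma$ be a cocycle deformation of $H=\nic(V)\#\ku G$. The deformation functor of every indecomposable exact module category over $\Rep(H^\sigma)$ is smooth. Equivalently, if $A$ is an injective $H^\sigma$-simple comodule algebra, then the scheme of associative colinear products on the comodule $A$ is smooth at the given product.
\end{teo}

\begin{proof}
The two statements are equivalent, because the Maurer-Cartan functor is smooth over its quotient by the gauge group. The comodule categories of $H$ and $H^\sigma$ are tensor equivalent, so we may assume that $\sigma$ is trivial.

Represent the module category by a right $H$-simple algebra $K_1$ with trivial coinvariants, and put $K=\gr K_1$. By Proposition \ref{graded} and \eqref{kuranishi}, the scheme $\mathcal X$ of associative colinear products on the comodule $A(K)$ is smooth at the product $m_0$ of $A(K)$.

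The Rees algebra of $K_1$ gives a graded deformation of $A(K)$ over $\ku[\hbar]$, with $\deg\hbar=1$, whose fiber at $\hbar=1$ is $A(K_1)$. Its underlying comodule is constant, by injectivity. So $A(K_1)$ is a point $m_1$ of $\mathcal X$, and $m_0$ lies in the closure of the orbit of $m_1$ under the grading action of $\ku^\times$. The smooth locus is open and invariant, so it contains $m_1$. Lemma \ref{morita}(1) finishes the proof.
\end{proof}

\section{Classification results}\label{s:class}

\subsection{Liftings}
Let $K$ be a Loewy-graded comodule algebra. Following \cite[\S5]{M1}, let $\Lift(K,H)$ be the set of filtered $H$-comodule algebras $A$ with an identification $\gr A=K$, up to isomorphisms that induce the identity on $K$.

Let $H^2_-(K)$ be the space of first-order deformations of $K$ of negative degree, modulo the trivial ones. Its elements are represented by pairs of maps $K\ot K\to K$ and $K\to H\ot K$ that lower the degree and satisfy the linearized axioms of a comodule algebra. This is the negative part of the second cohomology of Yau's bicomplex, recalled in \cite[\S6]{M1}. It is computed from $K$ by linear algebra.

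\begin{teo}\label{lifting}
Let $K$ be a Loewy-graded right $H$-simple comodule algebra with trivial coinvariants. There is a bijection
$$H^2_-(K)\longrightarrow\Lift(K,H),\qquad x\longmapsto K_x.$$
\end{teo}

\begin{proof}
The Rees construction identifies $\Lift(K,H)$ with the set of graded deformations of $K$ over $\ku[\hbar]$, with $\deg\hbar=1$ \cite[\S5]{M1}. All structure maps, axioms and isomorphisms have bounded degree in $\hbar$. So we may replace $\ku[\hbar]$ by $R=\ku[\hbar]/(\hbar^r)$ with $r$ large.

Let $\g$ be the dg Lie algebra of $A(K)$. By Lemma \ref{morita}(2), \eqref{kuranishi} and Proposition \ref{graded},
$$\Def^{\gr}_K(R)\simeq\big(H^1(\g)\ot\mathfrak m\big)_0=\bigoplus_{d<0}H^1(\g)_d.$$
The same lemma, applied to dual numbers generated in each positive degree, identifies this space with $H^2_-(K)$.
\end{proof}

\subsection{Module categories}
Let $F\subseteq G$ be a subgroup, and let $\psi$ run over a set of representatives of $H^2(F,\ku^\times)$. The cotensor product
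$$H\,\square_{\ku G}\,\ku_\psi F=\nic(V)\#\ku_\psi F$$
is a graded comodule algebra. Let $\Kc(F,\psi)$ be the scheme of its graded subcomodule subalgebras whose part of degree $0$ is $\ku_\psi F$. It is closed in a finite disjoint union of products of Grassmannians. For trivial $\psi$, it is the scheme of homogeneous left coideal subalgebras of $H$ with group of group-likes $F$.

For $g\in G$ we write ${}^gA$ for the algebra $A$ with its coaction conjugated by $g$.

\begin{teo}\label{classification}
Let $G$ be a finite group, let $\nic(V)$ be a finite-dimensional Nichols algebra over $G$, and put $H=\nic(V)\#\ku G$.
\begin{enumerate}
\item Each scheme $\Kc(F,\psi)$ is smooth and projective.
\item The indecomposable exact module categories over $\Rep(H)$ are, up to equivalence, exactly the categories
$${}_{K_x}\Mo,\qquad K\in\Kc(F,\psi),\quad x\in H^2_-(K).$$
\item Two of them are equivalent if and only if $K'_{x'}\simeq{}^gK_x$ for some $g\in G$. Each module category arises from only finitely many data $(F,\psi,K,x)$.
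\end{enumerate}
The same data classify the indecomposable exact module categories over $\Rep(H^\sigma)$, for every Hopf $2$-cocycle $\sigma$.
\end{teo}

\begin{proof}
Every $K\in\Kc(F,\psi)$ is Loewy-graded with trivial coinvariants. Both $K$ and its liftings are right $H$-simple, because their lowest Loewy term $\ku_\psi F$ is right $\ku G$-simple \cite[\S4]{M1}.

Conversely, let $K$ be Loewy-graded and right $H$-simple, with trivial coinvariants and coaction $\delta$. Then $K(0)\simeq\ku_\psi F$ for some $(F,\psi)$. Let $p_0:K\to K(0)$ be the projection. The map
\begin{equation}\label{embed}
(\id\ot p_0)\delta:K\to H\,\square_{\ku G}\,\ku_\psi F
\end{equation}
is a morphism of graded comodule algebras. It is injective on the socle $K(0)$, hence injective. So $K$ is isomorphic to a point of $\Kc(F,\psi)$. Now (2) follows from subsection \ref{ss:comod} and Theorem \ref{lifting}.

For (1), let $R$ have degree $0$. An $R$-point of $\Kc(F,\psi)$ through $K$ is a graded deformation of $K$. Conversely, let $K_R$ be a graded deformation. The group $1+\mathfrak m$ is uniquely divisible, so $H^1(F,1+\mathfrak m)=H^2(F,1+\mathfrak m)=0$. Hence the identity of $\ku_\psi F$ lifts uniquely to an isomorphism $K_R(0)\simeq\ku_\psi F\ot R$. Then \eqref{embed} turns $K_R$ into an $R$-point. These two constructions are mutually inverse. So the formal neighborhood of $K$ represents $\Def^{\gr}_K$ on such rings $R$. This functor is smooth by Lemma \ref{morita}(2) and Proposition \ref{graded}.

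The first assertion of (3) is \cite[Theorem 4.2]{GM}. It shows that a module category determines $K_x$, and hence $K$, up to finitely many isomorphism classes. By \eqref{embed}, an embedding of $K$ as a point of $\Kc(F,\psi)$ is determined by its restriction to $K(0)$, and so is a graded automorphism of $K$. The comodule algebra $\ku_\psi F$ has the finite automorphism group $\Hom(F,\ku^\times)$. This gives the second assertion.

Finally, twisting the product by $\sigma$ is a bijection from $H$-comodule algebras to $H^\sigma$-comodule algebras. It preserves simplicity and equivariant Morita equivalence, since it comes from a tensor equivalence of comodule categories.
\end{proof}

\section{Concluding comments}

1. Theorem \ref{classification} removes the second step from the method of \cite{M1}. Once $K$ is known, no nonlinear equation has to be solved, and no deformed algebra has to be shown to be nonzero. The theorem does not list the components of the varieties $\Kc(F,\psi)$. That remains a question about the individual Nichols algebra.

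\medbreak

2. We have not proved that every finite-dimensional complex pointed Hopf algebra is of the form $H^\sigma$. Our results apply to all of them exactly to the extent that this expected statement holds.

\medbreak

3. It is natural to ask whether Theorem \ref{main} holds for every finite tensor category in characteristic zero. This would be a nonsemisimple replacement for Ocneanu rigidity of module categories. Our construction of the weights needs the semisimple sectors $\Zc_t$, which come from the grading of $H$.

\begin{thebibliography}{FGSW}

\bibitem[AM]{AM} N. Andruskiewitsch and M. Mombelli, \emph{On module categories over finite-dimensional Hopf algebras}, J. Algebra 314 (2007).

\bibitem[AG]{AG} I. Angiono and A. Garc\'ia Iglesias, \emph{Liftings of Nichols algebras of diagonal type II. All liftings are cocycle deformations}, Selecta Math. 25 (2019).

\bibitem[BB]{BB} A. Beilinson and J. Bernstein, \emph{A proof of Jantzen conjectures}, Adv. Soviet Math. 16 (1993).

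\bibitem[BF]{BF} P. Belkale and N. Fakhruddin, \emph{Weights of KZ motives and quantum groups}, arXiv:2610.26774.

\bibitem[BFS]{BFS} R. Bezrukavnikov, M. Finkelberg and V. Schechtman, \emph{Factorizable sheaves and quantum groups}, Lecture Notes in Math. 1691, Springer, 1998.

\bibitem[Da]{Da} A. Davydov, \emph{Centre of an algebra}, Adv. Math. 225 (2010).

\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[Dr]{Dr} V. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. 2 (1991).

\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004).

\bibitem[FGSW]{FGSW} M. Faitg, A. M. Gainutdinov, C. Schweigert and J.-O. Willprecht, \emph{Deformations of mixed associators in module categories}, arXiv:2604.00837.

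\bibitem[GM]{GM} A. Garc\'ia Iglesias and M. Mombelli, \emph{Representations of the category of modules over pointed Hopf algebras over $\mathbb S_3$ and $\mathbb S_4$}, Pacific J. Math. 252 (2011).

\bibitem[Ge]{Ge} M. Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. 78 (1963).

\bibitem[Go]{Go} P. Godfard, \emph{Hodge structures on conformal blocks}, preprint, 2024.

\bibitem[IM]{IM} Y. Ihara and M. Matsumoto, \emph{On Galois actions on profinite completions of braid groups}, Contemp. Math. 186 (1995).

\bibitem[KS]{KS} M. Kapranov and V. Schechtman, \emph{Shuffle algebras and perverse sheaves}, Pure Appl. Math. Q. 16 (2020).

\bibitem[Ma]{Ma} M. Manetti, \emph{Lie methods in deformation theory}, Springer, 2022.

\bibitem[M1]{M1} M. Mombelli, \emph{Module categories over pointed Hopf algebras}, Math. Z. 266 (2010); arXiv:0811.4090.

\bibitem[M2]{M2} M. Mombelli, \emph{Representations of tensor categories coming from quantum linear spaces}, J. London Math. Soc. 83 (2011).

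\bibitem[NSS]{NSS} D. Nakamura, T. Shibata and K. Shimizu, \emph{Exact module categories over $\Rep(u_q(\mathfrak{sl}_2))$}, arXiv:2503.21265.

\bibitem[Pe]{Pe} D. Petersen, \emph{Minimal models, GT-action and formality of the little disk operad}, Selecta Math. 20 (2014).

\bibitem[Sc]{Sc} P. Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Algebra 158 (2001).

\bibitem[SW]{SW} C. Schweigert and L. Woike, \emph{Homotopy invariants of braided commutative algebras and the Deligne conjecture for finite tensor categories}, arXiv:2204.09018.

\bibitem[SY]{SY} K. Shimizu and H. Yadav, \emph{Lagrangian algebras and Brauer-Picard groupoids of finite tensor categories}, arXiv:2611.40776.

\bibitem[Sk]{Sk} S. Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. 359 (2007).

\end{thebibliography}

\end{document}
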